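\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\EN}{\mathsf{EN}}
\newcommand{\cnt}{\mathsf{cnt}}
\newcommand{\supp}{\mathsf{supp}}
\newcommand{\Ach}{\mathsf{A}}
\newcommand{\Achf}{\mathsf{A}_{\mathrm{fin}}}
\newcommand{\Ack}{\mathrm{Ack}}
\newcommand{\NP}{\mathsf{NP}}
\newcommand{\coNP}{\mathsf{coNP}}

\title{Exact Thresholds for Almost-sure Energy-MeanPayoff-Parity\\ Objectives in Stochastic Games}
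\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study finite turn-based stochastic games in which Maximizer has to keep several energy counters non-negative, meet a threshold in each of several mean-payoff dimensions, and satisfy a parity condition, all with probability one.

We show that the threshold vectors he can achieve from a given configuration form a \emph{computable} finite union of sets defined by strict and non-strict rational linear inequalities. In particular, the optimal mean payoff under energy constraints is rational and computable, and non-strict thresholds are decidable.

The same holds for the thresholds that he can achieve with finite memory. So one can decide whether an optimal strategy exists and whether it needs infinite memory.

The algorithm takes Ackermannian time, and the optimum can have an Ackermannian number of digits. If the initial energy may be chosen freely, then the threshold problem is $\coNP$-complete.
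\end{abstract}

\section{Introduction}\label{sec:intro}

\paragraph{Background.}
A turn-based stochastic game is played on a finite graph whose states belong to Maximizer, to Minimizer, or to chance. Without Minimizer it is a Markov decision process (MDP). Three kinds of objective are standard in the synthesis of controllers for such systems. An \emph{Energy} objective forbids a stored resource to become negative. A \emph{MeanPayoff} objective bounds a long-run average from below. A \emph{Parity} objective expresses an $\omega$-regular specification.

A controller usually faces all three at once, which leads to a basic optimization problem. What is the best long-run performance that can be guaranteed almost surely, while meeting the specification and never exhausting any resource? Is this optimum attained, and if so, by a finite controller?

\paragraph{Related work.}
We write $k$ for the number of energy counters and $d$ for the number of mean-payoff dimensions. The initial energy, or \emph{credit}, is either given or unknown. In the second case any finite amount may be chosen.

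Without chance, Energy-Parity games with arbitrary $k$ are $\coNP$-complete for unknown credit \cite{VCDHRR15,CRR14} and 2EXPTIME-complete for given credit \cite{JLS15,CJLS17}. Energy-MeanPayoff games with $k=d=1$ and unknown credit are in $\coNP$, for strict and for non-strict thresholds \cite{BHRR19}.

With chance but without energy, multidimensional MeanPayoff is solved by linear programming in MDPs \cite{BBCFK14} and is $\coNP$-complete in games \cite{CD16}. One mean-payoff dimension together with Parity is treated in \cite{CDGO14,DM26}. Sure and almost-sure mean-payoff constraints in MDPs are combined in \cite{CR15}.

With both chance and energy, almost-sure Energy-Parity for $k=1$ is in $\NP\cap\coNP$ \cite{MSTW17,MSTW21}, and almost-sure B\"uchi objectives are decidable in MDPs for every $k$ \cite{ACMSS16}. Br\'azdil, Ku\v{c}era and Novotn\'y \cite{BKN16} maximize the \emph{expected} mean payoff in MDPs with $k=1$. Their solution is exact for strongly connected MDPs whose counter can be pumped, and approximate in general.

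Our starting point is the work of Dantam and Mayr \cite{DM24} on MDPs with $k=1$ and \emph{strict} thresholds. They prove that exponential memory is necessary and sufficient for almost-sure winning, and they decide the problem in pseudo-polynomial time. Their strategies spend the slack of the strict inequality on occasional phases that restore the energy. They point out that this fails for non-strict thresholds, where infinite memory is needed. To our knowledge, no algorithm for the non-strict problem has been published, even for MDPs with $k=d=1$.

\paragraph{Our contribution.}
We solve the optimization problem exactly, in stochastic games with any $k$ and $d$ and with a parity condition. The set of achievable thresholds, \emph{including its boundary behavior}, is semilinear and computable. So is the set of thresholds achievable with finite memory. The two sets together tell us, for every instance and every threshold, whether Maximizer loses, wins with finite memory, or wins only with infinite memory. Ackermannian time suffices to compute the optimum and is also necessary to write it down. For unknown credit, the threshold problem is $\coNP$-complete, and thus no harder than the pure Energy problem.

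The main new tool is the notion of a \emph{reversible} end component, in which Maximizer can almost surely undo every step, including the random ones. We show that in such a component he can realize prescribed edge frequencies exactly while keeping the counters bounded from below (Lemma~\ref{lem:realize}). This lets us handle thresholds that leave no slack.

Several other steps adapt known techniques. These are Karp--Miller unfoldings of games \cite{KM69,BJK10,AMSS13}, the edge-splitting argument for a memoryless opponent \cite{Kop06,VCDHRR15,GK23}, the B\"uchi gadget of \cite{CD11}, flows, martingales and pumping at vanishing frequency \cite{BBCFK14,BKN16}, and the alternation of linear programs with graph decompositions \cite{KS88}.

We do not determine the exact complexity of testing a single threshold for \emph{given} credit; see Section~\ref{sec:complexity}.

\section{Preliminaries}\label{sec:prelim}

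\paragraph{Games and MDPs.}
A \emph{game} $\G$ has a finite directed graph $(S,E)$ in which parallel edges are allowed and every state has an outgoing edge. The states are partitioned into states of Max, states of Min, and random states. Every edge $t$ that leaves a random state has a rational probability $P(t)>0$, and these sum to $1$ at each random state. Every edge $t$ has an \emph{energy effect} $e(t)\in\Z^k$ with $k\ge1$, a \emph{reward} $r(t)\in\Z^d$, and a \emph{priority} in $\N=\{0,1,\dots\}$. Let $R\ge1$ bound the absolute values of all entries of $e$ and $r$. An \emph{MDP} is a game without Min states. \emph{Paths} and \emph{runs} are finite and infinite sequences of consecutive edges, respectively.

Vectors are compared componentwise. For $x\in\R^E$ and $g:E\to\Z^m$ let $g(x)=\sum_t x(t)g(t)$ and $\|x\|=\sum_t|x(t)|$. The vector $x|_D$ agrees with $x$ on $D\subseteq E$ and is zero elsewhere. When we apply $g$ to a path, we identify the path with its vector of edge counts. For $J\subseteq\{1,\dots,k\}$, the function $e_J$ consists of the coordinates of $e$ in $J$.

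\paragraph{Strategies.}
A \emph{strategy} maps each history that ends in a state of its player to a distribution over the outgoing edges. Strategies may also be described by means of private coin flips, which is equivalent by Kuhn's theorem. A \emph{finite-memory} strategy has finitely many private modes. It draws its move from a distribution that depends on the state and the mode, and it draws its next mode from a distribution that depends on the mode and the edge just taken. A start state and two strategies induce a probability measure on runs in the usual way.

\paragraph{Objectives.}
For $c\in\N^k$, a run $t_0t_1\dots$ satisfies $\EN(c)$ if the \emph{counters} $c+\sum_{i<n}e(t_i)$ are non-negative for all $n$. Fix a vector ${\rhd}\in\{>,\ge\}^d$ of comparisons. For $\theta\in\R^d$, the run satisfies $\Phi(\theta)$ if
\[
\liminf_{n\to\infty}\frac1n\sum_{i<n}r_j(t_i)\ \rhd_j\ \theta_j\qquad\text{for all }1\le j\le d
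\]
and the least priority that occurs infinitely often is even.

A \emph{configuration} is a pair $(s,c)$ with $s\in S$ and $c\in(\N\cup\{\omega\})^k$. If $c\in\N^k$, then a strategy of Max is \emph{winning} from $(s,c)$ if $\EN(c)\cap\Phi(\theta)$ has probability $1$ against every strategy of Min. A configuration is winning if it has a winning strategy after its $\omega$-entries are replaced by suitable natural numbers. A state $s$ \emph{wins with some credit} if $(s,(\omega,\dots,\omega))$ is winning. Let
\[
\Ach(s,c)=\{\theta\in\R^d \mid (s,c)\text{ is winning for }\theta\},
\]
and define $\Achf(s,c)$ likewise with finite-memory strategies of Max.

We use three elementary properties of $\Phi=\Phi(\theta)$.
\begin{description}
\item[(P1)] Adding or removing a finite prefix does not affect $\Phi$.
\item[(P2)] Suppose a run is an interleaving of two sequences of edges, and each of them is finite or satisfies $\Phi$. Then the run satisfies $\Phi$. Indeed, if both are infinite, then each lower limit is at least the smaller of the two, and the recurring priorities are those of the two sequences together.
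\item[(P3)] Along a path that is compatible with a winning strategy, the counters are non-negative, and the path ends in a winning configuration. If the strategy has finite memory, then this configuration is winning with finite memory. This follows from (P1), because the path has positive probability against some strategy of Min.
\end{description}

\paragraph{End components and flows.}
An \emph{end component} (EC) of an MDP is a non-empty set $C$ of edges that forms a strongly connected graph and contains all edges leaving its random states. A \emph{flow} on $C$ is a vector $f\ge0$ with support in $C$ such that inflow equals outflow at every state, and such that every edge $t$ leaving a random state carries the fraction $P(t)$ of that state's outflow. The support of a flow is a union of ECs with disjoint state sets. We call them the \emph{components} of the flow.

The following fact is standard \cite{dA97,BBCFK14}. It comes from the strong law of large numbers, applied to the successive departures from each random state.
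\begin{description}
\item[(P4)] Fix a strategy in an MDP with countably many states and finite branching. For almost every run that visits only finitely many states, the edges taken infinitely often form an EC, and every limit point of the empirical edge frequencies is a flow of norm $1$ on this EC.
\end{description}

\paragraph{Size of an instance.}
Numbers are written in binary, and $k$ and $d$ are part of the input. A subset of $\R^d$ is \emph{semilinear} if it is a finite union of solution sets of finite systems of strict and non-strict linear inequalities with rational coefficients. A bound is \emph{Ackermannian} if it has the form $\Ack(p(n))$, where $\Ack$ is Ackermann's function, $p$ is primitive recursive and $n$ is the input size.

\section{The Main Result}\label{sec:result}

\begin{theorem}\label{thm:main}
Let $\G$ be a game, ${\rhd}\in\{>,\ge\}^d$, and let $(s,c)$ be a configuration.
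\begin{enumerate}
\item The set $\Ach(s,c)$ is semilinear, and it can be computed in Ackermannian time.
\item The same holds for the set $\Achf(s,c)$.
\item No primitive recursive time bound is possible. There are instances of size polynomial in $n$ for which $\sup\Ach(s,c)=-1/(N+1)$ with an integer $N\ge\Ack(n)$. They have $d=1$, only states of Max, and only priority $0$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:main}
For rational $\theta$, it is decidable whether a configuration is winning and whether it is winning with finite memory. The minimal winning credits of each state are computable. For $d=1$, the optimum $\sup\Ach(s,c)$ is $-\infty$ or a computable rational number. It is decidable whether the optimum is attained, and whether it is attained with finite memory.
\end{corollary}

Only the statement on minimal credits is not immediate. It follows from \cite{VJ85}: the minimal elements of an upward-closed set $U\subseteq\N^k$ are computable if one can decide, for each $c\in(\N\cup\{\omega\})^k$, whether $U$ contains a vector $\le c$.

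Sections~\ref{sec:item1}, \ref{sec:item2} and \ref{sec:item3} prove the three items. We first explain the idea. Two reductions, both independent of $\theta$, lead to MDPs with unknown credit. There an obvious necessary condition is that some flow $f$ of norm $1$ has $e(f)\ge0$ and $r(f)\rhd\theta$. This linear program sees the drift of the counters but not their fluctuations, and at the optimum the fluctuations matter.

\begin{example}\label{ex:gamble}
Let $k=2$ and $d=1$, let the threshold be non-strict, and let all priorities be $0$. At his only state $s$, Max can \emph{gamble}: he moves to a random state, which returns to $s$ with effect $(1,-1)$ or $(-1,1)$, each with probability $1/2$. Gambling has reward $0$. He also has two self-loops with effects $(1,-1)$ and $(-1,1)$ and reward $-1$.

The linear program has optimum $0$. However, the sum of the counters is constant, so Max must pay for a self-loop with positive frequency. Here $\Ach(s,(\omega,\omega))=(-\infty,0)$.

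Now add a self-loop with effect $(1,0)$ and reward $-1$. The optimum of the linear program is still $0$. But Max can now let both counters grow, sublinearly but faster than the fluctuations. So threshold $0$ becomes achievable, though not with finite memory. These claims are instances of Lemmas~\ref{lem:mdp} and~\ref{lem:mdpfin}.
\end{example}

In general, the counters in an EC are of two kinds. Those that can be given positive drift can be supplied at vanishing cost, so only their drift matters. The others stay bounded on almost every run that respects the energy constraint. For these, Max needs to keep the fluctuations bounded \emph{surely}, while using the edges with \emph{exactly} the required frequencies. We show that this is possible precisely when each component of the flow is reversible and has zero drift in these counters.

This yields strategies that win with positive probability. Reversibility then serves a second purpose. When an attempt is about to exhaust the energy, Max undoes it and tries again. This takes the place of the Bailout phases of \cite{MSTW17,DM24}.

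\section{Proof of Item 1}\label{sec:item1}

Fix $\theta\in\R^d$ and write $\Phi=\Phi(\theta)$.

\paragraph{Removing the initial credit.}
For $x\in(\N\cup\{\omega\})^k$, let $\Omega(x)=\{i\mid x_i=\omega\}$ be its \emph{$\omega$-set}. We use the convention $\omega+z=\omega$.

\begin{definition}\label{def:unfold}
The \emph{unfolding} $\K$ of $\G$ from $(s_0,c_0)$ is a game on a tree with back edges. Its nodes are labelled by configurations, and the root has label $(s_0,c_0)$. A node counts as its own ancestor. Consider a node $u$ with label $(s,x)$ and an edge $t$ from $s$ to $s'$, and put $y=x+e(t)$. Then $u$ gets a copy of $t$, whose target is given by the first case that applies.
\begin{enumerate}
\item[(i)] If $y$ has a negative entry, the target is a sink $\bot$. Its only edge is a self-loop with energy effect $(-1,\dots,-1)$.
\item[(ii)] If an ancestor of $u$ has label $(s',y)$, the target is this ancestor.
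\item[(iii)] If an ancestor $v$ of $u$ has a label $(s',y')$ with $y'\le y$ and $\Omega(y')=\Omega(y)$, fix one such $v$. The target is a new child. Its label is $(s',y)$ with all entries where $y'_i<y_i$ replaced by $\omega$. We call this edge \emph{accelerating} and $v$ its \emph{anchor}.
\item[(iv)] Otherwise the target is a new child with label $(s',y)$.
\end{enumerate}
Owners, probabilities, rewards and priorities are inherited from $\G$. The energy effect of the copy is $e_i(t)$ for $i\in\Omega(x)$, and $0$ in the other dimensions.
\end{definition}

\begin{lemma}\label{lem:unfold}
The game $\K$ has at most Ackermannian size. The configuration $(s_0,c_0)$ is winning in $\G$ iff the root of $\K$ wins with some credit. The same equivalence holds for finite-memory strategies.
\end{lemma}
\begin{proof}
Along a branch, $\omega$-sets only grow, and finite entries grow by at most $R$ per step. No label on a branch is $\le$ a later label with the same state and $\omega$-set. By the length bound for Dickson's lemma \cite{FFSS11}, such sequences have at most Ackermannian length. This bounds the size of $\K$.

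Suppose Max wins from $(s_0,c_0)$, and let him choose the same edges in $\K$. The finite entries of the current label always equal the true counters, so $\bot$ is avoided. Once a dimension is $\omega$, its effects in $\K$ are the true ones. At that moment the true counter has one of finitely many values, and it never becomes negative afterwards. So some credit suffices in $\K$. The objective $\Phi$ is unaffected.

Conversely, suppose that the root wins with some credit. Let $U$ be the set of nodes all of whose ancestors win with some credit. For each $u\in U$ fix a winning strategy $\sigma_u$, and let $b\in\N$ be such that credit $(b,\dots,b)$ suffices for all of them. Every edge leads to a child, an ancestor or $\bot$. So by (P3) these strategies never leave $U$.

We show that the label of every $u\in U$ is winning in $\G$, by downward induction on the size of its $\omega$-set $\Omega$. Choose $N$ such that all labels in $U$ with a larger $\omega$-set are winning when $\omega$ is replaced by $N$. In the label of $u$ we replace $\omega$ by $N+(kN+1)b$.

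Max keeps a current node, initially $u$, and a reserve $z\in\{0,\dots,N\}^k$, initially $0$. Outside $\Omega$, the true counters will always be at least the current label plus $z$. He plays $\sigma_u$ until an accelerating edge is taken. Let $y,y',v$ be as in (iii) for this edge, and let $I=\{i\mid y_i'<y_i\}$, which is non-empty.
\begin{itemize}
\item If $z_i=N$ for all $i\in I$, he switches to the strategy that the induction hypothesis provides for the new child.
\item Otherwise he replaces $z_i$ by $\min(N,z_i+y_i-y_i')$ for all $i\in I$, makes $v$ the current node, and \emph{restarts} with $\sigma_v$. He treats later accelerating edges in the same way.
\end{itemize}
Each restart increases $z$, so there are at most $kN$ restarts. While one strategy $\sigma_v$ is played, each counter in $\Omega$ loses at most $b$. So these counters stay $\ge N$ until the switch, and the switch is justified. Every run has a suffix that follows a single winning strategy. Hence $\Phi$ holds almost surely by (P1).

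Both constructions add only finite memory.
\end{proof}

\paragraph{Removing Minimizer.}
For a memoryless deterministic strategy $\tau$ of Min, let $\G[\tau]$ be the MDP in which her states keep only the edges chosen by $\tau$.

\begin{lemma}\label{lem:min}
A state $s$ wins with some credit in $\G$ iff it does so in $\G[\tau]$ for every memoryless deterministic $\tau$. The same equivalence holds for finite-memory strategies of Max.
\end{lemma}
\begin{proof}
The `only if' direction is clear. For the `if' direction we use induction on the number of edges. If Min has no choice anywhere, there is nothing to prove. Otherwise split the edges leaving some Min state $q$ into two non-empty sets. This gives two subgames $\G_1$ and $\G_2$, and by induction $s$ wins with some credit in both.

If $q$ does not win with some credit in $\G_i$, then by (P3) the winning strategy from $s$ in $\G_i$ never visits $q$. So it also wins in $\G$. We may therefore assume that, for $i=1,2$, a strategy $\sigma_i$ wins from $(q,c_i)$ in $\G_i$. It suffices to show that $(q,c_1+c_2)$ is winning in $\G$. From $s$, Max can then play as in $\G_1$ until $q$ is reached, with extra credit $c_1+c_2$.

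Cut a run from $q$ at its visits to $q$. A piece has type $i$ if its first edge belongs to $\G_i$. Let $\rho_i$ be the concatenation of the pieces of type $i$. During such pieces, Max plays $\sigma_i$ on the history $\rho_i$. Every prefix of $\rho_i$ has effect $\ge-c_i$, so $\EN(c_1+c_2)$ holds.

Fix a strategy of Min in $\G$. In $\G_1$ she can imitate it by simulating the pieces of type $2$ with private coins, and by moving arbitrarily once the simulation shows that no further piece of type $1$ occurs. So $\rho_1$ is distributed as an initial part, possibly the whole, of a run of $\sigma_1$ against a strategy of Min in $\G_1$. Thus almost surely $\rho_1$ is finite or satisfies $\Phi$. The same holds for $\rho_2$, and (P2) gives $\Phi$. The combined strategy has finite memory if its parts do.
\end{proof}

\paragraph{Reversible end components.}
From now on we work in an MDP $\M$. Let $g:E\to\Z^m$ be any function, where $m=0$ is allowed.

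A \emph{chain} is a finite graph whose nodes are labelled by states and whose transitions are labelled by edges of $\M$, consistently with sources and targets. Transitions have positive probabilities. At each node that has outgoing transitions, these probabilities sum to $1$. If such a node is labelled by a random state, then for every edge $t$ leaving that state the transitions labelled $t$ have total probability $P(t)$. Thus a chain describes a finite-memory strategy, and every finite-memory strategy induces a chain.

\begin{definition}\label{def:routine}
A \emph{routine} from $s$ to $s'$ in an EC $D$ is a chain that uses only edges of $D$, with an \emph{entry} labelled $s$ and an \emph{exit} labelled $s'$. The exit is the only node without outgoing transitions, and every node lies on a path from the entry to the exit. The routine is \emph{trivial} if entry and exit coincide. It \emph{guarantees} $z\in\Z^m$ for $g$ if every path $p$ from the entry to the exit has $g(p)\ge z$. A \emph{$g$-tour} at $s$ is a non-trivial routine from $s$ to $s$ that guarantees $0$.

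The EC $D$ is \emph{$g$-reversible} if every edge $t\in D$, say from $s$ to $s'$, has an \emph{undo routine}: a routine in $D$ from $s'$ to $s$ that guarantees $-g(t)$.
\end{definition}

A routine $\rho$ reaches its exit almost surely, and its duration has finite variance. Let $\cnt(\rho)\in\R^E$ be the vector of expected edge counts. Routines can be concatenated, and then their guarantees add up. If $\rho$ guarantees some vector, then every cycle of $\rho$ has $g$-effect $\ge0$, since cycles can be repeated. Hence \emph{the $g$-effects of all paths in $\rho$ are bounded from below}. We use this without further mention.

\begin{lemma}\label{lem:chain}
If a chain with at least one transition is strongly connected and all its cycles have $g$-effect $\ge0$, then its edge labels form a $g$-reversible EC.
\end{lemma}
\begin{proof}
The labels clearly form an EC. Let a transition from $u$ to $v$ be labelled $t$. To undo $t$, run the chain from $v$ until it first visits $u$. Every such path closes a cycle with $t$, so its effect is $\ge-g(t)$.
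\end{proof}

A vector $y\in\Z^D$, possibly with negative entries, \emph{leads from $s$ to $s'$} if its outflow minus its inflow equals $[q=s]-[q=s']$ at every state $q$.

\begin{lemma}\label{lem:repair}
Let $D$ be $g$-reversible. There is a constant $\beta$ such that, whenever $y\in\Z^D$ leads from a state $s$ of $D$ to a state $s'$ of $D$, some routine in $D$ from $s$ to $s'$ guarantees $g(y)$, takes every edge of $D$, and has expected duration at most $\beta(\|y\|+1)$.
\end{lemma}
\begin{proof}
Every $t\in D$ has a \emph{forward routine}, which leads from its source to its target, takes $t$, and guarantees $g(t)$. At a state of Max it just takes $t$. At a random state it lets chance move. If chance picks an edge $t'\ne t$, it undoes $t'$ and tries again. Each failed try has effect $\ge0$.

Form a multigraph with $1+\max(y(t),0)$ copies and $1+\max(-y(t),0)$ reversed copies of each $t\in D$. It is connected and has the same degree imbalance as $y$. So it has an Euler trail from $s$ to $s'$. Concatenate the forward and undo routines along this trail. There are $\|y\|+2|D|$ of them, taken from a fixed finite set, and their guarantees sum to $g(y)$.
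\end{proof}

The next lemma turns approximate control of the edge frequencies into exact control.

\begin{lemma}\label{lem:realize}
Let $D$ be $g$-reversible and let $s$ be a state of $D$. Put
\[
L=\{f\mid f\text{ is a flow on }D,\ g(f)\ge0\},\qquad
F=\{a\cdot\cnt(\rho)\mid a>0,\ \rho\text{ is a $g$-tour at $s$ in }D\}.
\]
Then $F$ is a dense subset of $L$. Moreover, let $f\in L$ have support $D$, and suppose that every coordinate of $g$ that vanishes at $f$ vanishes on all of $L$. Then $f\in F$.
\end{lemma}
\begin{proof}
The expected counts of a $g$-tour form a flow with $g$-effect $\ge0$, so $F\subseteq L$. A random choice between two tours is again a tour: use a new entry that mixes the transitions of the two entries, and merge the exits. Hence $F$ is convex.

Lemma~\ref{lem:repair} with $y=0$ shows that $L$ has an element with support $D$. Since $L$ is a rational polyhedral cone, its rational elements with support $D$ are dense in it. Let $h$ be such an element, scaled so that $\|h\|=1$. We show that $h$ lies in the closure of $F$.

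Let Max choose each edge with probability proportional to its $h$-value. This gives an irreducible Markov chain on the states of $D$ with stationary edge frequencies $h$. Take $n\ge1$ with $nh\in\Z^D$, and run this chain from $s$ for $n$ steps. Let $X$ be the vector of edge counts. By the ergodic theorem and bounded convergence, $\Ex\|X-nh\|=o(n)$.

The integer vector $y=nh-X$ leads from the current state to $s$. Continue with the routine that Lemma~\ref{lem:repair} provides for $y$. There are finitely many possible $X$, so altogether we get a routine $\rho_n$. Every path from its entry to its exit has effect at least $g(X)+g(y)=n\,g(h)\ge0$. So $\rho_n$ is a $g$-tour, and $\cnt(\rho_n)=nh+o(n)$. This proves density.

Convex sets with the same closure have the same relative interior \cite[Theorem~6.3]{Roc70}. So $F$ contains the relative interior of $L$. The flow $f$ lies in it, because every inequality that defines $L$ is either strict at $f$ or tight on all of $L$.
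\end{proof}

We also need to recognize reversibility. An edge $t$ of an EC $D$ \emph{passes} in $(D,g)$ if, from its source and with some credit, Max can stay in $D$, keep the counters of $g$ non-negative, and almost surely take $t$ infinitely often. Passing is preserved when $D$ grows or $g$ loses coordinates. Max can \emph{safely reach} a set $B$ of states from $s$ if, with some credit, he can reach $B$ almost surely and keep the counters of $e$ non-negative until then. The next lemma follows from known results on non-stochastic games; the proof is in Appendix~\ref{app:buchi}.

\begin{lemma}\label{lem:buchi}
Passing and safe reachability are decidable and in $\coNP$, and finite memory suffices for both. An EC $D$ is $g$-reversible iff all its edges pass in $(D,g)$.
\end{lemma}

\paragraph{Good end components.}
For an EC $C$, let $J(C)$ be the set of dimensions $j$ such that every flow $h$ on $C$ with $e(h)\ge0$ has $e_j(h)=0$. It is computable by linear programming.

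\begin{definition}\label{def:good}
Let $C$ be an EC and $J=J(C)$. We call $C$ \emph{good} if
\begin{enumerate}
\item[(a)] the least priority in $C$ is even,
\item[(b)] $C$ is $e_J$-reversible, and
\item[(c)] there is a flow $f$ on $C$ with $\|f\|=1$, $e(f)\ge0$ and $r(f)\rhd\theta$, such that every component $D$ of $f$ is $e_J$-reversible and has $e_J(f|_D)=0$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:potential}
Let $C$ be an EC and $J=J(C)$. There are $\nu\in\R_{\ge0}^k$, positive exactly on $J$, and $\varphi:S\to\R$ with the following property. For $t\in C$ from $q$ to $q'$ let $\delta(t)=\nu\cdot e(t)+\varphi(q')-\varphi(q)$. Then $\delta(t)\le0$ if $q$ belongs to Max, and $\sum_tP(t)\delta(t)\le0$ at every random state of $C$, where $t$ ranges over the edges leaving that state. Moreover, every flow $h$ on $C$ with $e_J(h)\ge0$ has $e_J(h)=0$.
\end{lemma}
\begin{proof}
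Describe flows on $C$ by one non-negative variable for each edge of Max and one for each random state. For $j\in J$, conservation and $e(h)\ge0$ imply $e_j(h)\le0$. By Farkas' lemma, there are multipliers $\nu\ge0$ with $\nu_j\ge1$, and $\varphi$, that satisfy the stated inequalities. Sum these over $j\in J$.

Now every flow $h$ on $C$ has $\nu\cdot e(h)=\sum_th(t)\delta(t)\le0$. For $i\notin J$, some flow has $e(h)\ge0$ and $e_i(h)>0$, which forces $\nu_i=0$. So $\sum_{j\in J}\nu_je_j(h)\le0$ for all flows, and the last claim follows.
\end{proof}

\begin{lemma}\label{lem:necessary}
Under every strategy and for every $c\in\N^k$, almost every run in $\EN(c)\cap\Phi$ has the property that the edges it takes infinitely often form a good EC.
\end{lemma}
\begin{proof}
By (P4) these edges almost surely form an EC. Fix an EC $C$ and a time $n_0$. It suffices to treat the runs in $\EN(c)\cap\Phi$ that stay in $C$ from time $n_0$ on and take all its edges infinitely often. For them (a) is clear. Let $J=J(C)$.

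Take $\nu,\varphi,\delta$ from Lemma~\ref{lem:potential}. Add up $\delta(t_n)$ for $n\ge n_0$. Stop just before the first edge outside $C$, or just after a counter becomes negative. These sums form a supermartingale, because only Max can leave $C$. They telescope to the change in $\nu\cdot(\text{counters})+\varphi(\text{state})$, so they are bounded from below. Hence they converge almost surely. Since $\nu$ is positive on $J$ and all counters are non-negative, the counters in $J$ are bounded on almost all runs under consideration.

Now view these runs in the MDP $\M_J$ with states $S\times\Z^J$, which records the counters in $J$. They visit finitely many states of $\M_J$, so (P4) applies. Every cycle of $\M_J$ has $e_J$-effect $0$. A finite EC of $\M_J$ becomes a strongly connected chain if Max chooses uniformly. So by Lemma~\ref{lem:chain} it projects to an $e_J$-reversible EC of $\M$. The edges of $\M_J$ that are taken infinitely often form such an EC, and it projects to $C$. This gives (b).

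Let $f'$ be a limit point of the empirical edge frequencies in $\M_J$, and let $f$ be its projection. Then $f$ is a flow on $C$ of norm $1$. We have $e(f)\ge0$ by $\EN(c)$, and $r(f)\rhd\theta$ by $\Phi$. Each component of $f'$ projects to an $e_J$-reversible EC. Its part of $f'$ is a combination of cycles, and so has $e_J$-effect $0$. Each component of $f$ is a union of such projections. This gives (c).
\end{proof}

\begin{lemma}\label{lem:sufficient}
Let $C$ be good and let $s_0$ be a state of $C$. Max has a strategy from $s_0$ inside $C$ such that, almost surely, $\Phi$ holds and the energy effects of the prefixes of the run are bounded from below.
\end{lemma}
\begin{proof}
Let $J=J(C)$, let $f$ be as in (c), and let $D_1,\dots,D_m$ be its components. By the last claim of Lemma~\ref{lem:potential}, the condition on vanishing coordinates in Lemma~\ref{lem:realize} holds for $g=e_J$ in every $e_J$-reversible EC inside $C$. So there are $e_J$-tours $\rho_i$ at states $s_i$ of $D_i$, and numbers $a_i>0$, with $f|_{D_i}=a_i\cnt(\rho_i)$.

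We need one more tour. By (b) and Lemma~\ref{lem:repair} with $y=0$, some flow $h_0$ has support $C$ and $e_J(h_0)\ge0$. By the definition of $J$, some flow $h_1$ on $C$ has $e(h_1)\ge0$ and $e_j(h_1)>0$ for all $j\notin J$. Apply Lemma~\ref{lem:realize} to $h_0+ah_1$ for large $a$. We get an $e_J$-tour $\pi$ at $s_0$ such that $h=\cnt(\pi)$ has support $C$ and $e_j(h)>0$ for all $j\notin J$.

Finally, fix paths $p_i$ in $C$ from $s_0$ to $s_i$. Lemma~\ref{lem:repair} gives routines from $s_0$ to $s_i$ and back that guarantee $e_J(p_i)$ and $-e_J(p_i)$, respectively.

Max plays in rounds. In round $n$, for $i=1,\dots,m$, he goes to $s_i$, runs $\rho_i$ exactly $\lfloor a_in\rfloor$ times, and goes back to $s_0$. Then he runs $\pi$ exactly $\lceil n^{3/4}\rceil$ times.

Only finitely many different routines occur. Every tour, and every pair of trips to $s_i$ and back, has $e_J$-effect $\ge0$. So the counters in $J$ are surely bounded from below. The tour $\pi$ is run infinitely often, so almost surely every edge of $C$ is taken infinitely often. By (a) the parity condition holds.

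Let $X_n$ be the vector of edge counts of round $n$, and let $Y_n=\|X_n-nf-n^{3/4}h\|$. The vector $X_n$ has mean $nf+n^{3/4}h+O(1)$, and it is a sum of $O(n)$ independent vectors of bounded variance. Hence $\Ex Y_n=O(\sqrt n)$, and so $\sum_nn^{-7/4}Y_n<\infty$ almost surely. By Kronecker's lemma, $\sum_{\ell\le n}Y_\ell=o(n^{7/4})$ almost surely. In particular, round $n+1$ has length $o(n^{7/4})$. So at every moment of round $n+1$, the total edge counts equal
\[
\frac{n(n+1)}2\,f+\frac47\,n^{7/4}\,h+o(n^{7/4}).
\]
Therefore the average reward converges to $r(f)\rhd\theta$. Since $e(f)\ge0$ and $e_j(h)>0$, every counter $j\notin J$ tends to $+\infty$.
\end{proof}

We can now characterize almost-sure winning in MDPs.

\begin{lemma}\label{lem:mdp}
Let $B$ be the set of states of those $e$-reversible ECs that contain a good EC. A state $s$ of $\M$ wins with some credit iff Max can safely reach $B$ from $s$.
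\end{lemma}
\begin{proof}
For the `if' direction, it suffices to show that every state of $B$ wins with some credit. Let $C^+$ be $e$-reversible and let $C\subseteq C^+$ be good. By Lemma~\ref{lem:repair}, Max can move from any state of $C^+$ to a state $s_0$ of $C$ with bounded loss of energy. Let $\sigma$ be the strategy from Lemma~\ref{lem:sufficient}. Choose $c$ such that $\EN(c)$ has probability at least $1/2$ under $\sigma$.

Max makes an \emph{attempt} by playing $\sigma$. If the attempt violates $\EN(c)$, he stops it at once. He then undoes its edges in reverse order, using the undo routines of $C^+$, and starts a new attempt from $s_0$. After an edge has been undone, the counters are at least what they were before that edge was taken. So every attempt starts with at least the energy of the first one. The counters never drop below that level by more than $c$ plus a constant. Each attempt is stopped with probability at most $1/2$. Almost surely some attempt lasts forever and satisfies $\Phi$, and (P1) applies.

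For the `only if' direction, let $W\subseteq S\times\N^k$ be the set of winning configurations. It is upward closed. A \emph{$W$-path} from $w\in W$ is a path along which all configurations lie in $W$. By (P3), winning strategies produce only $W$-paths. In particular, from $w\in W$ some edge stays in $W$, and at a random state all edges do.

We use the following observation. Let $X\subseteq W$ be closed under $W$-paths. Suppose that from every $w\in X$ some $W$-path meets a given goal, namely to take a given edge or to visit a given set of states. Then from every $w\in X$ Max can meet the goal almost surely while staying in $X$. Indeed, $X$ has finitely many minimal elements by Dickson's lemma, and a $W$-path from a configuration is also a $W$-path from any larger one. So the paths can be chosen of bounded length. Max tries to follow such a path, and picks a new one whenever chance deviates. The success probability of a try is bounded away from $0$.

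By this observation for $X=W$, it suffices to find a $W$-path to $B$ from each $w_0\in W$. Let $E(w)$ be the set of edges that occur on $W$-paths from $w$. This set can only shrink along $W$-paths. Among the configurations reachable from $w_0$ by $W$-paths, choose $w$ such that $C^+=E(w)$ is minimal. Let $X$ be the set of configurations reachable from $w$ by $W$-paths. Then $E(w')=C^+$ for all $w'\in X$. Hence $C^+$ is an EC, and it contains the state of $w$.

By the observation, from every configuration in $X$ Max can take any given edge of $C^+$ infinitely often, almost surely and without leaving $X$. So all edges pass in $(C^+,e)$, and $C^+$ is $e$-reversible by Lemma~\ref{lem:buchi}. A winning strategy from $w$ stays in $C^+$. So $C^+$ contains a good EC by Lemma~\ref{lem:necessary}. Thus the state of $w$ lies in $B$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(1)]
The unfolding $\K$ does not depend on $\theta$. By Lemmas~\ref{lem:unfold} and~\ref{lem:min}, $\Ach(s,c)$ is the intersection, over the finitely many MDPs $\K[\tau]$, of the sets of $\theta$ for which the root wins with some credit. Consider one such MDP.

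For an EC $C$, let $\Theta(C)$ be the set of $\theta$ for which $C$ is good. The set $J=J(C)$ and conditions (a) and (b) are computable and do not depend on $\theta$. If (a) or (b) fails, then $\Theta(C)=\emptyset$. Otherwise enumerate all families $D_1,\dots,D_m\subseteq C$ of $e_J$-reversible ECs with disjoint state sets. For each family consider the conditions
\[
f\text{ is a flow},\quad \supp(f)=\textstyle\bigcup_iD_i,\quad \|f\|=1,\quad e(f)\ge0,\quad e_J(f|_{D_i})=0\ \text{ for all }i,\quad r(f)\rhd\theta .
\]
They form a rational system of strict and non-strict linear inequalities in $(f,\theta)$. Eliminate $f$ by Fourier--Motzkin elimination and take the union over all families. This yields $\Theta(C)$ as a semilinear set.

By Lemma~\ref{lem:mdp}, whether the root wins depends on $\theta$ only through the collection of good ECs. By Lemma~\ref{lem:buchi} we can compute which collections make it win. So the set of winning $\theta$ is a computable Boolean combination of the sets $\Theta(C)$, and hence semilinear. All these steps take time elementary in the size of $\K$.
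\end{proof}

\section{Proof of Item 2}\label{sec:item2}

A finite-memory strategy cannot switch between components ever more rarely, and it cannot make use of an ever larger reserve of energy. This leads to a stronger notion of goodness.

\begin{definition}\label{def:fingood}
An EC $D$ is \emph{finitely good} if its least priority is even and there is a flow $f$ with support $D$ such that $\|f\|=1$, $e(f)\ge0$, $r(f)\rhd\theta$, and $D$ is $(e,-e_J)$-reversible for $J=\{j\mid e_j(f)=0\}$.
\end{definition}

\begin{lemma}\label{lem:mdpfin}
Let $B_{\mathrm{fin}}$ be the set of states of finitely good ECs. A state $s$ of an MDP wins with some credit and finite memory iff Max can safely reach $B_{\mathrm{fin}}$ from $s$.
\end{lemma}
\begin{proof}
For the `if' direction, Max reaches a state $q$ of a finitely good EC $D$ with finite memory, by Lemma~\ref{lem:buchi}. Let $f$ and $J$ be as in the definition, and let $g=(e,-e_J)$. The coordinates of $g$ that vanish at $f$ are $\pm e_j$ for $j\in J$. They vanish on every flow with $g$-effect $\ge0$. So Lemma~\ref{lem:realize} gives a $g$-tour $\rho$ at $q$ such that $\cnt(\rho)$ is proportional to $f$. Max repeats $\rho$ forever. The counters are then bounded from below. By the strong law of large numbers, the edge frequencies converge to $f$ almost surely. Hence $\Phi$ holds.

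For the `only if' direction, consider the chain induced by a finite-memory winning strategy. It almost surely reaches a bottom strongly connected component. So it suffices to show that the edge labels $D$ of each reachable such component $H$ form a finitely good EC.

Let $f'$ be the stationary transition frequencies of $H$, and let $f$ be their projection to $E$. Then $f$ has support $D$ and norm $1$. Since the strategy wins, the least priority in $D$ is even, $r(f)\rhd\theta$, and all cycles of $H$ have $e$-effect $\ge0$. The vector $f'$ is positive on all transitions. So every cycle of $H$ occurs with positive weight in some decomposition of $f'$ into cycles. It follows that $e(f)\ge0$, and that $e_j(f)=0$ forces every cycle to have $e_j$-effect $0$. Now Lemma~\ref{lem:chain} applies with $g=(e,-e_J)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(2)]
Lemmas~\ref{lem:unfold} and~\ref{lem:min} hold for finite memory, so again it suffices to treat MDPs with unknown credit. Let $D$ be an EC whose least priority is even. For each $J$ such that $D$ is $(e,-e_J)$-reversible, consider the conditions
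\[
f\text{ is a flow},\quad\supp(f)=D,\quad\|f\|=1,\quad e_J(f)=0,\quad e_j(f)>0\ \text{ for }j\notin J,\quad r(f)\rhd\theta .
\]
Eliminating $f$ and taking the union over $J$ gives the set of $\theta$ for which $D$ is finitely good. We conclude as for Item 1, using Lemma~\ref{lem:mdpfin}.
\end{proof}

\begin{remark}\label{rem:strict}
Suppose that all priorities are $0$ and all comparisons are strict. An $e$-reversible EC that contains a good EC has a flow $f$ with $\|f\|=1$, $e(f)\ge0$ and $r(f)>\theta$. By the density statement of Lemma~\ref{lem:realize}, some $e$-tour has average reward $>\theta$, and repeating it wins with finite memory. So $\Ach=\Achf$ in this case. This recovers the finite-memory theorem of \cite{DM24}, without its bound on the memory. It also shows that, in the absence of a parity condition, infinite memory is needed only on the boundary of $\Ach(s,c)$.
\end{remark}

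\section{The Lower Bound (Proof of Item 3)}\label{sec:item3}

A vector addition system with states is a game with only states of Max, in which we consider only paths that keep the counters non-negative. We use the weak computers of Mayr and Meyer \cite{MM81}. They give, for each $n$, such a system $V_n$ and an initial configuration, of total size polynomial in $n$, with the following property. Finitely many configurations are reachable, and the largest reachable value $N$ of a designated counter $x$ is at least $\Ack(n)$.

\begin{definition}\label{def:lower}
Extend $V_n$ by a new counter $y$, initially $0$, and two new states $p$ and $q$ of Max. Every old state gets an edge to $p$. There are edges from $p$ to $q$ and from $q$ to $p$. All these new edges have energy effect $0$. They, and all old edges, have reward $-1$. Finally, $p$ has a self-loop that moves one unit from $x$ to $y$, and $q$ has a self-loop that moves one unit from $y$ to $x$. These two self-loops have reward $0$. All priorities are $0$.
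\end{definition}

\begin{proof}[Proof of Theorem~\ref{thm:main}(3)]
Consider a run that keeps the counters non-negative. If it stays in $V_n$, then its mean payoff is $-1$. Otherwise it enters $p$, and from then on $x+y\le N$. It cannot take more than $N$ self-loops in a row, so its mean payoff is at most $-1/(N+1)$. Max attains this value by entering $p$ with $x=N$ and then alternating between $N$ self-loops at $p$ and $N$ self-loops at $q$.

So the optimum is $-1/(N+1)$. Any description of $\Ach(s,c)$ by rational inequalities must use this number as a boundary point, and so has $\Omega(\log N)$ bits. This is not bounded by any primitive recursive function of $n$.
\end{proof}

\section{Computational Complexity}\label{sec:complexity}

Item 3 is about writing down the optimum. It gives no lower bound for testing one threshold. For given credit, that problem is 2EXPTIME-hard already for pure Energy objectives (see \cite{JLS15}), and our upper bound is Ackermannian. For unknown credit no unfolding is needed, and we obtain the exact complexity.

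\begin{proposition}\label{prop:conp}
Given a game, a state $s$, comparisons $\rhd$ and a rational vector $\theta$, it is $\coNP$-complete to decide whether $s$ wins with some credit. The same holds for finite-memory strategies. Both lower bounds hold for MDPs.
\end{proposition}
\begin{proof}
Non-stochastic Energy games with unknown credit are $\coNP$-hard, and finite memory suffices in them \cite{VCDHRR15}. Turning the states of Min into random states does not change the winner, because an Energy objective holds almost surely iff it holds surely. This gives the lower bounds.

For the upper bounds we describe polynomial certificates that $s$ loses. By Lemma~\ref{lem:min} we may guess a memoryless strategy of Min, and so assume that we have an MDP. By Lemma~\ref{lem:buchi}, failure to pass and failure of safe reachability have polynomial certificates.

A \emph{pruning} starts with a set of edges and alternates two steps. It keeps only the maximal ECs of the current set, which we call its \emph{parts}. Then it deletes at least one edge by one of the rules below. A pruning is \emph{complete} if no rule applies at its end. Each rule is justified by a certificate or checked by linear programming, and there are at most $|E|$ deletions.

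\emph{Pruning I} starts with $E$. It may delete an edge that does not pass in $(C,e)$, where $C$ is its part. Every $e$-reversible EC survives inside one part. If the pruning is complete, then all parts are $e$-reversible.

\emph{Pruning II} starts with an EC $C$ and keeps $J=J(C)$ fixed. Call $f$ a \emph{solution} if it is a flow on the current edges with $\|f\|=1$, $e(f)\ge0$, $r(f)\rhd\theta$ and $e_J(f|_D)=0$ for every part $D$. The pruning may delete an edge on which all solutions vanish, or an edge that does not pass in $(D,e_J)$, where $D$ is its part. The support of every flow as in Definition~\ref{def:good}(c) survives, since each of its components lies inside one part. If the pruning is complete and non-empty, then an average of solutions has the parts as its components, and so satisfies (c). Thus (c) fails for $C$ iff some Pruning II of $C$ ends with the empty set.

\emph{Pruning III} starts with an EC $C^+$. In a part $C$ it may delete the edges of least priority if this priority is odd, or an edge that does not pass in $(C,e_{J(C)})$. It may also delete all of $C$, given a Pruning II of $C$ that ends empty. If $C_0\subseteq C$ is good, then $J(C)\subseteq J(C_0)$. So the edges of $C_0$ pass in $(C,e_{J(C)})$, and the flow of $C_0$ satisfies (c) for $C$. Also, $C_0$ has no edge of the least priority of $C$ if that priority is odd. Hence every good EC survives. If the pruning is complete, then all parts are good. Thus $C^+$ contains no good EC iff some Pruning III of $C^+$ ends empty.

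A certificate that $s$ loses consists of a Pruning I, an empty Pruning III for some of its parts, and a certificate that Max cannot safely reach the states of the remaining parts. These states always include the set $B$ of Lemma~\ref{lem:mdp}. They equal $B$ if Pruning I is complete and all parts without a good EC are discarded. So a certificate exists iff $s$ loses.

For finite memory, one pruning of $E$ suffices. The solutions of a part $C$ are now the flows $f$ on $C$ with $\|f\|=1$, $e(f)\ge0$ and $r(f)\rhd\theta$. Let $J$ be the set of dimensions $j$ such that $e_j$ vanishes on all of them. We may delete the edges of least priority if this priority is odd, an edge on which all solutions vanish, or an edge that does not pass in $(C,(e,-e_J))$. The flow $f$ of a finitely good EC inside $C$ is a solution, and so $J\subseteq\{j\mid e_j(f)=0\}$. Hence every finitely good EC survives. If the pruning is complete, then an average of solutions shows that each part is finitely good. We conclude as before, using Lemma~\ref{lem:mdpfin}.
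\end{proof}

For MDPs with $k=1$ and unknown credit, Prunings I to III only involve Energy-B\"uchi games with one counter. Running them to completion is then a polynomial-time algorithm with an oracle for such games. These games reduce in polynomial time to MeanPayoff-Parity games \cite{CD12}. So the algorithm announced in \cite{OAI26} yields a quasi-polynomial time bound for this case, with strict or non-strict thresholds and any $d$.

\appendix
\section{Proof of Lemma~\ref{lem:buchi}}\label{app:buchi}

We use the following result of Chatterjee, Randour and Raskin \cite{CRR14} on games without random states that have a multidimensional Energy objective and a Parity objective. Deciding whether Max wins with some credit is in $\coNP$. If he does, then he wins with some credit by a deterministic finite-memory strategy.

Let $\M$ be an MDP with energy effects $g$, and let $T\subseteq E$. Consider the objective to keep the counters non-negative and to take edges of $T$ infinitely often, almost surely. Passing is an instance of it, with $T=\{t\}$ in the sub-MDP $D$. So is safe reachability: replace the edges leaving each target state by a self-loop with effect $0$, and let $T$ consist of these self-loops.

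We apply the gadget of \cite{CD11}. Build a non-stochastic game $\G'$ by giving each random state $q$ to Min. From $q$ she moves, with effect $0$, either to a new Min state $q_{\min}$ or to a new Max state $q_{\max}$. Both new states have copies of the edges that leave $q$ in $\M$. Max must keep the counters non-negative, and he must infinitely often take an edge of $T$ (or a copy) or visit a state $q_{\min}$. We claim that a state wins with some credit in $\M$ iff it does so in $\G'$.

Suppose $\sigma$ wins in $\M$. Every path compatible with $\sigma$ has a compatible extension that takes a further edge of $T$. In $\G'$, Max follows such an extension, at his own states and at the states $q_{\max}$. He picks a new one when it is finished or when Min moves to some $q_{\min}$. The resulting play projects to a run whose prefixes are all compatible with $\sigma$, so the counters stay non-negative. If the states $q_{\min}$ are visited only finitely often, then infinitely many extensions are finished. So Max wins in $\G'$.

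Conversely, let $\sigma'$ be a deterministic finite-memory winning strategy in $\G'$. Max simulates it in $\M$. At a random state $q$, let $t^*$ be the edge that $\sigma'$ would choose at $q_{\max}$. If chance picks $t^*$, he updates the memory as if the play had gone through $q_{\max}$. Otherwise he updates it as if it had gone through $q_{\min}$. All paths correspond to plays of $\sigma'$, so the counters stay non-negative.

Consider a reachable bottom strongly connected component of the induced chain. Inside it, the run on which chance always picks $t^*$ corresponds to a play that makes no further visit to a state $q_{\min}$. So this run takes an edge of $T$. Hence every reachable bottom component contains such an edge, and the strategy wins almost surely. This proves the claim. It also proves the $\coNP$ bound and that finite memory suffices.

It remains to characterize reversibility. If $D$ is $g$-reversible, then Lemma~\ref{lem:repair} with $y=0$ gives, at every state of $D$, a $g$-tour that takes every edge. Repeating it shows that all edges pass. Conversely, suppose that $t$ passes in $(D,g)$, and take a finite-memory strategy that witnesses this. A reachable bottom strongly connected component of its chain contains a transition labelled $t$, and all its cycles have $g$-effect $\ge0$. By Lemma~\ref{lem:chain}, the edge $t$ has an undo routine in $D$. \qed

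\end{document}
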